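# Exponentially long persistence of solitons and oscillating modes near phase transition in $\mathcal{PT}$-symmetric localized potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cubic nonlinear Schrödinger equation with a localized $\mathcal{PT}$-symmetric potential is studied at distance $\epsilon^2$ from phase transition. For this problem Nixon and Yang formally derived an amplitude equation, whose oscillating solutions they regarded as valid over distances of order $1/\epsilon$. Under a spectral assumption, which is verified for their Scarff-II example, these oscillations are proved to persist over distances $e^{\kappa/\epsilon}$ for every $\kappa<2|\mu_0|\tau$. Here $\mu_0$ is the degenerate eigenvalue, and $\tau$ is an explicit elliptic integral attached to the oscillation. The result holds on open sets of finite-energy initial data, which may contain radiation as large as the trapped wave. Exact solitons are also constructed. Those that are stable in the amplitude equation are proved to be orbitally stable, up to an exponentially small error, over distances $e^{\kappa/\epsilon}$ for every $\kappa$. These include the solitons above phase transition.

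## I. Introduction

A complex potential with parity-time ($\mathcal{PT}$) symmetry can have an entirely real spectrum [1]. In optics such a potential describes a waveguide with balanced gain and loss, and its nonlinear waves have been studied extensively [2]. As gain and loss increase, two real eigenvalues typically merge at an exceptional point and leave the real axis. Beyond this phase transition, small waves grow exponentially.

Nixon and Yang [3] found that nonlinearity can arrest this growth when the potential is localized. At distance $\epsilon^2$ from phase transition, a formal multiple-scale expansion gave them the equation
$$A_{ZZ}-\alpha A+\sigma_1|A|^2A=0,\qquad Z=\epsilon z, \tag{1.1}$$
for the amplitude of the coalescing mode. It predicts stable solitons and oscillating modes even above phase transition. They regarded the oscillations as reliable for $z\sim1/\epsilon$. In their simulations the oscillations slowly strengthened and finally broke up, which they attributed to resonance of higher harmonics with the continuous spectrum. Are the predictions of (1.1) true of the full equation, and how long do they last?

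Later studies of nonlinear waves near exceptional points, such as [4–6], are also formal or numerical. Rigorous work on $\mathcal{PT}$ systems includes bifurcation from simple eigenvalues [7] and long-time stability in lattices with a Hamiltonian structure [8]. The closest rigorous analogues concern real potentials. Periodic orbits of two-mode models are shadowed for long finite times in localized double wells [9–11]. Exponentially long times were reached in confining potentials, which have no continuous spectrum [12]. The present problem combines continuous spectrum, a Jordan block, and the absence of conserved power and energy. We know of no earlier justification of (1.1), even for $z\sim1/\epsilon$.

In this article we prove that oscillating solutions of (1.1) persist for
$$|z|\le e^{\kappa/\epsilon},\qquad \kappa<2|\mu_0|\tau ,$$
where $\tau$ is the distance from the real axis to the complex singularities of $A(Z)$ (Theorem 8). For stable solitons every $\kappa$ is allowed (Theorem 9). The proof has three parts. We bound the radiation uniformly in distance, reduce the equation to an ODE with a small integrable error, and show that $\mathcal{PT}$ symmetry closes the orbits of that ODE.

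Several tools come from earlier work. Exponentially accurate averaging and slow manifolds go back to Neishtadt [13]; see [14] for infinitely many fast variables and [15] for the role of complex time. The closing of reversible orbits is classical [16]. Our virial estimate is that of Kowalczyk, Martel and Muñoz [17], which Cuccagna and Maeda combined with Kato smoothing for real potentials [18]. To replace the missing conservation laws we use the Zakharov–Shabat invariants of the free equation [19], in the spirit of [20], within a defect-measure argument of the kind used by Burq [21].

## II. Preliminaries

We consider
$$i\psi_z+\psi_{xx}+(V_0+\epsilon^2V_2)\psi+\sigma|\psi|^2\psi=0,\qquad\sigma=\pm1 . \tag{2.1}$$
Let $Su(x)=\overline{u(-x)}$ and $H=-\partial_x^2-V_0$. For $\operatorname{Im}k\ge0$, let $f_\pm(x,k)$ be the Jost solutions of $Hf=k^2f$, with $f_\pm\sim e^{\pm ikx}$ as $x\to\pm\infty$. Their Wronskian is $\mathcal W=f_+'f_--f_+f_-'$. We assume the following.

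**(H1)** $V_j\in C^2$, $SV_j=V_j$, and $|V_j|+|V_j'|+|V_j''|\le Ce^{-a|x|}$ for some $a>0$.

**(H2)** The only zero of $\mathcal W$ in $\operatorname{Im}k\ge0$ is a double zero at $k=i\sqrt d$, where $d>0$.

Thus $\mu_0=-d$ is an exceptional point of multiplicity two. There is no other eigenvalue, no spectral singularity and no threshold resonance.

The kernel of $(H-k^2)^{-1}$ is $-f_+(\max(x,x'))f_-(\min(x,x'))/\mathcal W$. The standard Volterra estimates [22], which do not require a real potential, give $\mathcal W=2ik+O(1)$ and two bounds.

- **(R1)** Away from $k=i\sqrt d$, the kernel is $O((1+|x|)(1+|x'|))$, uniformly in $\operatorname{Im}k\ge0$.
- **(R2)** On compact subsets of $\{\operatorname{Im}k>0\}\setminus\{i\sqrt d\}$, the kernel and its $x$-derivative are $O(e^{-\operatorname{Im}k\,|x-x'|})$.

We write
$$|u|_\gamma=\|e^{\gamma|x|}u\|_{L^2},\qquad \|u\|_\gamma=\|e^{\gamma|x|}u\|_{H^1},\qquad\|u\|=\|u\|_0,$$
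and $\langle u,w\rangle=\int u\bar w$. The number $\beta$ always satisfies $0<2\beta<\min(a,\sqrt d)$. Constants never depend on $\epsilon$ or on the propagation distance.

Put $L_0=\mu_0-H$. As in [3], choose $S$-invariant functions with $L_0u_e=0$ and $L_0u_g=u_e$. Then $\int u_e^2=0$, and $D=\int u_eu_g$ is real and nonzero. Adding a real multiple of $u_e$ to $u_g$, we arrange $\int u_g^2=0$. The spectral projections are
$$Pu=\frac1D\Big(u_e\int uu_g+u_g\int uu_e\Big),\qquad Q=1-P .$$
The coefficients in (1.1) are
$$\alpha=-\frac1D\int V_2u_e^2,\qquad\sigma_1=\frac\sigma D\int|u_e|^2u_e^2 .$$
They are real, and we assume $\sigma_1\ne0$. Above phase transition $\alpha>0$, and below it $\alpha<0$.

Every $H^1$ solution has a unique decomposition
$$\psi=e^{-i\mu_0z}\big(U(p)+v\big),\qquad U(p)=\epsilon Au_e-i\epsilon^2Bu_g,\qquad Pv=0,$$
with $p=(A,B)\in\mathbb C^2\cong\mathbb R^4$. Define
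$$\Lambda=iL_0,\qquad N(u)=\epsilon^2V_2u+\sigma|u|^2u,\qquad \Pi f=\Big(\frac{i}{\epsilon D}\int fu_g,\ -\frac1{\epsilon^2D}\int fu_e\Big).$$
Then (2.1) is equivalent to
$$p_z=\epsilon(B,0)+\Pi N(U(p)+v),\qquad v_z=\Lambda v+iQN(U(p)+v). \tag{2.2}$$
This system commutes with phase rotations. It is reversed by $S$, which acts on $p$ by $S(A,B)=(\bar A,-\bar B)$.

Equation (1.1) is $p_Z=X_0(p)$, with $X_0=(B,\alpha A-\sigma_1|A|^2A)$. We denote its flow by $\Phi^Z$. With $\rho=|A|^2$, it conserves $I_1=|B|^2-\alpha\rho+\frac12\sigma_1\rho^2$ and $J=\operatorname{Im}\bar AB$, and
$$\rho_Z^2=\mathcal C(\rho):=4\rho\big(I_1+\alpha\rho-\tfrac12\sigma_1\rho^2\big)-4J^2,\qquad\rho_{ZZ}=\tfrac12\mathcal C'(\rho). \tag{2.3}$$
By the *orbit* of $p$ we mean the set $K_0(p)=\{e^{i\theta}\Phi^Zp:\theta,Z\in\mathbb R\}$. We call an orbit $K$ *admissible* in two cases.

**(a)** $\rho$ is periodic and nonconstant. Then $\mathcal C$ has three simple real roots. Label them so that $\rho$ oscillates between $\rho_a$ and $\rho_b$, and $\rho_b$ lies between $\rho_a$ and $\rho_c$. We set
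$$\tau=\Big|\int_{\rho_b}^{\rho_c}\frac{d\rho}{\sqrt{-\mathcal C(\rho)}}\Big|. \tag{2.4}$$

**(b)** $A=A_0e^{-i\mu_1Z}$, with $A_0>0$, $\sigma_1A_0^2=\mu_1^2+\alpha$ and $3\mu_1^2+\alpha>0$. We set $\tau=\infty$.

In case (a), $\rho$ is an elliptic function whose nearest poles lie on $\operatorname{Im}Z=\pm\tau$. Both $A$ and $\bar A$ solve the linear equation $A_{ZZ}=(\alpha-\sigma_1\rho)A$. Hence, in both cases, every solution on $K$ extends holomorphically to $|\operatorname{Im}Z|<\tau$ as a solution in the complexification $\mathbb C^4$ of $\mathbb R^4$.

As an example, take the Scarff-II potential at phase transition:
$$V_0=V_R\operatorname{sech}^2x+i\big(V_R+\tfrac14\big)\operatorname{sech}x\tanh x,\qquad V_2=ic\operatorname{sech}x\tanh x,$$
with $V_R=2\nu^2+2\nu+\frac14$. The known transmission coefficient [23, Eq. (102)], which equals $2ik/\mathcal W$, gives
$$\mathcal W(k)=-2\left[\frac{\Gamma(1-ik)\,\Gamma(\frac12-ik)}{\Gamma(-\nu-ik)\,\Gamma(1+\nu-ik)}\right]^2 .$$
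So (H2) holds with $d=\nu^2$ when $0<\nu<1$, that is, when $\frac14<V_R<\frac{17}4$. This includes the value $V_R=2$ used for the comparisons in [3].

To find the coefficients, put $\theta=\arctan\sinh x$ and $u_s=(\cos\theta)^{\nu+s}e^{i(\nu+1/2-s)\theta}$. Then $u_e=u_s|_{s=0}$, and $u_g=(2\nu)^{-1}\partial_su_s|_{s=0}$ modulo $u_e$. The formula
$$\int_{-\pi/2}^{\pi/2}(\cos\theta)^{2j-1}e^{2il\theta}d\theta=\frac{\pi2^{1-2j}\,\Gamma(2j)}{\Gamma(j+\frac12+l)\Gamma(j+\frac12-l)}$$
yields
$$D=\frac{\pi}{2^{2\nu+1}\nu^2},\qquad\alpha=c\nu^2,\qquad\sigma_1=\sigma\,\frac{2^{2-2\nu}\nu^2\,\Gamma(4\nu)}{\Gamma(\nu)\Gamma(3\nu+1)}\neq0 .$$
All our assumptions therefore hold for this example.

## III. A Bound on Radiation

In this section $\eta\in C([0,T];H^1)$ solves
$$i\eta_z-H\eta+\sigma|\eta|^2\eta=f, \tag{3.1}$$
where $f$ is continuous in the norm $\|\cdot\|_\beta$. Put
$$\mathcal D^2=\|\eta(0)\|^2+\int_0^T\|f\|_\beta^2\,dz,\qquad\mathcal N^2=\int_0^T|\eta|_{-\beta}^2\,dz .$$
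Our aim is to bound $\eta$ by $\mathcal D$, uniformly in $T$. Over such distances the cubic term cannot be treated as a perturbation. The differential identities below are computed for $H^2$ solutions. Their integrated forms extend to $H^1$ solutions by approximating the data and the forcing.

We need three lemmas.

**Lemma 1.** *If $Pu=0$, then $\int_0^\infty|e^{-izH}u|_{-\beta}^2\,dz\le C|u|_0^2$.*

**Proof.** Let $H_1=-\partial_x^2+V_1$, where $V_1\ge0$ is smooth, compactly supported and nonzero. Its Wronskian has no zeros in $\operatorname{Im}k\ge0$. By (R1), both $(H_1-\omega)^{-1}$ and $(H-\omega)^{-1}Q$ are bounded from $|\cdot|_\beta$ to $|\cdot|_{-\beta}$, uniformly for nonreal $\omega$. Here we use that $Q$ removes the pole at $\mu_0$.

Kato's smoothing theorem [24] for the self-adjoint operator $H_1$ gives
$$\sup_{s>0}\int_{\mathbb R}|(H_1-\omega-is)^{-1}u|^2_{-\beta}\,d\omega\le C|u|_0^2 .$$
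The identity
$$(H-\omega)^{-1}Q=\big[Q+(H-\omega)^{-1}Q(V_0+V_1)\big](H_1-\omega)^{-1}$$
transfers this bound to $(H-\omega)^{-1}u$. Up to a constant factor, that function is the Laplace transform of $e^{-izH}u$. The Paley–Wiener theorem completes the proof. $\Box$

**Lemma 2.** *For each $\gamma\in(0,\beta]$ there are $\delta_\gamma,C_\gamma>0$ such that $\sup\|\eta\|\le\delta_\gamma$ implies*
$$\sup_{[0,T]}\|\eta\|^2+\int_0^T\|\eta\|_{-\gamma}^2\,dz\le C_\gamma(\mathcal D^2+\mathcal N^2).$$
*The same bound holds for $\sigma=0$, without the smallness condition.*

**Proof.** Let $\vartheta>0$ be smooth and equal to $e^{-\gamma|x|/2}$ for $|x|\ge1$. Put $\varphi=\int_0^x\vartheta^2$, $g=\vartheta\eta$ and $F=f-V_0\eta$. The virial identity reads
$$\frac d{dz}\operatorname{Im}\int\varphi\bar\eta\eta_x=2|g_x|_0^2+\int(\log\vartheta)''|g|^2-\frac\sigma2\int\vartheta^2|\eta|^4+\operatorname{Re}\int\bar F(2\varphi\eta_x+\vartheta^2\eta).$$
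Following [17], we integrate by parts on each half-line to get
$$\int e^{\gamma|x|}|g|^4\le\frac4\gamma\int e^{\gamma|x|}|g|^3|g_x|\le C_\gamma\|\eta\|\Big(\int e^{\gamma|x|}|g|^4\Big)^{1/2}|g_x|_0 .$$
Thus the quartic term is at most $C_\gamma\|\eta\|^2|g_x|_0^2$ and can be absorbed. Next, $|g(x)|\le C|\eta|_{-\beta}+C(1+|x|)^{1/2}|g_x|_0$, so $\|\eta\|^2_{-\gamma}\le C_\gamma(|g_x|_0^2+|\eta|^2_{-\beta})$. Also $|F|_\beta\le C(\|f\|_\beta+|\eta|_{-\beta})$. Integration in $z$ and Young's inequality give
$$\int_0^T\|\eta\|^2_{-\gamma}\,dz\le C_\gamma\big(\sup|\eta|_0\,\sup\|\eta\|+\mathcal D^2+\mathcal N^2\big). \tag{3.2}$$

The power satisfies $\frac d{dz}|\eta|_0^2=2\operatorname{Im}\langle F,\eta\rangle$, so $\sup|\eta|_0^2\le C(\mathcal D^2+\mathcal N^2)$. The derivative of $\int(|\eta_x|^2-\frac\sigma2|\eta|^4)$ is bounded by $C\|F\|_\beta\|\eta\|_{-\beta}$. Therefore
$$\sup\|\eta\|^2\le C\Big(\mathcal D^2+\mathcal N^2+\int_0^T\|\eta\|_{-\beta}^2\,dz\Big).$$
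Inserting (3.2) and applying Young's inequality again proves the lemma. $\Box$

The next lemma supplies invariants that distinguish incoming from outgoing waves. For $b>0$ and real $k_0$, let $m$ be one of the functions
$$m(k)=\frac{b^2}{(k+k_0)^2+b^2},\qquad m(k)=\frac{b(k+k_0)}{(k+k_0)^2+b^2}, \tag{3.3}$$
and write $\mathsf m=m(-i\partial_x)$.

**Lemma 3.** *Let $0<\gamma<b$. On a small ball in $L^2$ there is a smooth functional $\mathcal A(q)=\langle\mathsf mq,q\rangle+O(|q|_0^4)$ with the following property. If $iq_z+q_{xx}+\sigma|q|^2q=F$ and $\|q\|$ is small, then*
$$\Big|\frac d{dz}\mathcal A(q)-2\operatorname{Im}\langle F,\mathsf mq\rangle\Big|\le C\|q\|^2\,|F|_\gamma\,|q|_{-\gamma}.$$
*The ball and the constants depend on $b,k_0,\gamma$.*

**Proof.** Put $\zeta=-k_0+ib$ and $\mathcal K=(\partial_x-i\zeta)^{-1}$. This operator is convolution with $e^{i\zeta x}1_{x>0}$, and it is bounded in the norms $|\cdot|_{\pm\gamma}$. By contraction, the Riccati equation
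$$w_x=i\zeta w+q+\tfrac\sigma2\bar qw^2$$
has a unique small solution $w\in H^1$, which depends smoothly on $q\in L^2$ and satisfies $\|w\|\le C|q|_0$. We take for $\mathcal A$ the real part, or minus the imaginary part, of $b\int\bar qw$. The symbol of $\mathcal K$ is $(b+i(k+k_0))^{-1}$, so the quadratic part of $\mathcal A$ is as claimed.

Let a dot denote variation in the direction $\dot q$. For $\dot q=i(q_{xx}+\sigma|q|^2q)$, substitution in the linearized Riccati equation shows that
$$\dot w=iq_x-\zeta q+i(\sigma|q|^2-\zeta^2)w-\tfrac\sigma2(i\bar q_x+\zeta\bar q)w^2 .$$
It follows that
$$\bar{\dot q}\,w+\bar q\,\dot w=\partial_x\big(i|q|^2-i\bar q_xw-\zeta\bar qw\big).$$
So $\mathcal A$ has zero derivative in this direction, and only the direction $\dot q=-iF$ contributes. For that direction, the equations
$$w=\mathcal K\big(q+\tfrac\sigma2\bar qw^2\big),\qquad\dot w=\mathcal K\big(\dot q+\tfrac\sigma2\bar{\dot q}w^2+\sigma\bar qw\dot w\big)$$
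give $|w-\mathcal Kq|_{-\gamma}\le C\|q\|^2|q|_{-\gamma}$ and $|\dot w-\mathcal K\dot q|_\gamma\le C\|q\|^2|F|_\gamma$. These two bounds imply the claim. $\Box$

We can now prove the radiation bound.

**Theorem 4.** *There are $\delta_0,C>0$, independent of $T$, such that every solution of (3.1) with $P\eta\equiv0$ and $\sup\|\eta\|\le\delta_0$ satisfies*
$$\sup_{[0,T]}\|\eta\|^2+\int_0^T\|\eta\|^2_{-\beta}\,dz\le C\mathcal D^2 .$$

**Proof.** Suppose not. By Lemma 2 there are solutions $\eta_n$ on $[0,T_n]$ with $\sup\|\eta_n\|\to0$ and $\mathcal D_n/\mathcal N_n\to0$. Continue $\eta_n$ beyond $T_n$ by the linear flow $e^{-izH}$, and put $u_n=\eta_n/\mathcal N_n$. Then $Pu_n=0$ and $\|u_n(0)\|\to0$. By Lemmas 1 and 2, for every $\gamma\in(0,\beta]$ and all large $n$,
$$\sup_{z\ge0}\|u_n\|\le C,\qquad\int_0^\infty\|u_n\|^2_{-\gamma}\,dz\le C_\gamma,\qquad\int_0^\infty|u_n|_{-\beta}^2\,dz\ge1. \tag{3.4}$$
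Moreover $(i\partial_z-H)u_n=g_n$, where $\int_0^\infty|g_n|^2_{-\gamma}\,dz\to0$.

*Step 1: a limiting measure.* Put $\hat u_n(\omega)=(2\pi)^{-1/2}\int_0^\infty e^{i\omega z}u_n\,dz$. Then
$$(\omega-H)\hat u_n=\hat g_n+i(2\pi)^{-1/2}u_n(0). \tag{3.5}$$
Pairing with $e^{-2\gamma|x|}\hat u_n$ and using (3.4) gives
$$\int_{|\omega|>\Omega}|\hat u_n|^2_{-\gamma}\,d\omega\le C_\gamma/\Omega\qquad(\Omega\ge1). \tag{3.6}$$

Let $\mathbf c_n(\omega)\in\mathbb C^2$ be the Cauchy data of $\hat u_n(\omega)$ at $x=0$. Apply variation of constants to (3.5). For every bounded interval $I$ and every $L$, the function $\hat u_n$ differs by $o(1)$ in $L^2(I;H^1(-L,L))$ from the solution of $Hy=\omega y$ with data $\mathbf c_n$. In particular $\mathbf c_n$ is bounded in $L^2(I)$.

Push the measure $|\mathbf c_n|^2d\omega$ forward by the map $\omega\mapsto(\omega,\mathbf c_n/|\mathbf c_n|)\in\mathbb R\times\mathbb S^3$. A subsequence of these measures converges vaguely to a measure $\lambda$. Each point of $\mathbb R\times\mathbb S^3$ labels a nonzero solution $y$ of $Hy=\omega y$. Restricting to bounded sets of $(\omega,x)$ and using monotone convergence, we get
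$$\int\|y\|^2_{-\gamma}\,d\lambda\le C_\gamma\qquad\text{for every }\gamma\in(0,\beta]. \tag{3.7}$$

Now let $\mathcal J$ be a Hermitian form with $|\mathcal J(u)|\le C\|u\|_{-\gamma}|u|_{-\gamma}$ for some $\gamma\in(0,\beta]$. Then
$$\int_0^\infty\mathcal J(u_n)\,dz=\int_{\mathbb R}\mathcal J(\hat u_n)\,d\omega\longrightarrow\int\mathcal J(y)\,d\lambda . \tag{3.8}$$
Indeed, with compact cutoffs in $\omega$ and $x$ this is vague convergence. The cutoff in $\omega$ is removed by (3.6). The cutoff in $x$ is removed by (3.4) and (3.7), with $\gamma/2$ in place of $\gamma$.

The choice $\mathcal J=|\cdot|^2_{-\beta}$ shows that $\lambda\ne0$. We will contradict this.

*Step 2: negative frequencies.* By (3.7), almost no $y$ grows exponentially. If $\omega<0$, such a $y$ is an eigenfunction, and hence a multiple of $u_e$. But (3.8) with $\mathcal J(u)=|\int uu_g|^2$ gives $\int yu_g=0$ almost everywhere, whereas $D\ne0$. So $\lambda$ is carried by the set $\omega=k^2$, $k\ge0$.

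*Step 3: flux inequalities.* Let $\chi$ be a smooth cutoff, equal to $0$ for $x\le0$ and to $1$ for $x\ge1$. On $[0,T_n]$, the function $q=\chi\eta_n$ solves the equation of Lemma 3 with
$$F=F_0\eta_n+\chi f_n+\sigma(\chi^3-\chi)|\eta_n|^2\eta_n,\qquad F_0u=2\chi'u_x+\chi''u-\chi V_0u .$$
Fix $m$ as in (3.3), and put $\mathcal J_m(u)=2\operatorname{Im}\langle F_0u,\mathsf m\chi u\rangle$. This form satisfies the condition for (3.8) when $\gamma<\min(b,\beta)$.

Use Lemma 3 on $[0,T_n]$, and the exact linear identity afterwards. After division by $\mathcal N_n^2$, the bounds (3.4) give
$$\int_0^{z}\mathcal J_m(u_n)\,dz'=\langle\mathsf m\chi u_n(z),\chi u_n(z)\rangle+o(1),$$
uniformly in $z\ge T_n$. Since $|m|\le1$, it follows that
$$\int\mathcal J_m(y)\,d\lambda\le C,\qquad\text{and}\qquad\int\mathcal J_m(y)\,d\lambda\ge0\ \text{ if }m\ge0 . \tag{3.9}$$
The constant $C$ comes from the first bound in (3.4), so it does not depend on $m$.

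We next evaluate $\mathcal J_m(y)$. For $k>0$, write the behavior as $x\to+\infty$ in two ways:
$$y\sim y_+e^{ikx}+y_-e^{-ikx}=c_0\cos kx+c_1k^{-1}\sin kx .$$
We have $(\partial_x^2+k^2)\chi y=F_0y$. For $q_s=e^{-sx}\chi y$ with $s>0$, the number $\langle(\partial_x^2+k^2)q_s,\mathsf mq_s\rangle$ is real. Hence
$$\operatorname{Im}\langle e^{-sx}F_0y,\mathsf mq_s\rangle=2s\operatorname{Im}\langle\partial_xq_s,\mathsf mq_s\rangle .$$
As $s\to0$, the squared modulus of the spatial Fourier transform of $\sqrt{2s}\,q_s$ converges weakly to $|y_+|^2\delta_k+|y_-|^2\delta_{-k}$. Thus
$$\begin{aligned}\mathcal J_m(y)&=2k\big(m(k)|y_+|^2-m(-k)|y_-|^2\big)\\&=2m_e(k)\operatorname{Im}(\bar c_0c_1)+k^{-1}m_o(k)\big(|c_1|^2+k^2|c_0|^2\big),\end{aligned} \tag{3.10}$$
where $m_e$ and $m_o$ are the even and odd parts of $m$. The second expression extends by continuity to $k=0$, where $y\sim c_0+c_1x$.

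*Step 4: no incoming waves.* First take $m=bk/(k^2+b^2)$. Then $\mathcal J_m(y)\ge0$, and (3.9) gives $\int_{\{k=0\}}|c_1|^2d\lambda\le Cb$. Letting $b\to0$ shows that $c_1=0$ almost everywhere on $\{k=0\}$.

Next fix $0<k_1<k_2$, and take the first function in (3.3) with $k_0\in[k_1,k_2]$ and $b<k_1/2$. For $k\le k_1/2$, the second line of (3.10) is $O(b^2\|y\|^2_{-\beta})$. For $k\ge k_1/2$, the same bound holds for $km(k)|y_+|^2$. Since $m(-k)\ge\frac12$ when $|k-k_0|\le b$, the lower bound in (3.9) and (3.7) give
$$\int_{|k-k_0|\le b}k|y_-|^2\,d\lambda\le C_{k_1,k_2}\,b^2 .$$
Cover $[k_1,k_2]$ by $O(1/b)$ such intervals and let $b\to0$. This shows that $y_-=0$ almost everywhere on $\{k>0\}$.

Therefore almost every $y$ is a multiple of $f_+(\cdot,k)$. The same argument at $-\infty$ shows that it is a multiple of $f_-(\cdot,k)$. Since $\mathcal W(k)\ne0$ for real $k$, we conclude that $\lambda=0$, a contradiction. $\Box$

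## IV. Reduced Model with Exponentially Small Error

We now look for an almost invariant manifold $v=h(p)$ of (2.2). We also look for a correction $\ell(p)$ that removes the linear effect of radiation on $p$. This correction is what doubles the exponent from $d\tau$ to $2d\tau$.

Let $Y$ be the real Banach space of functions with $Pu=0$ and $\|u\|_{2\beta}<\infty$. We identify $\ell\in Y^4$ with the real-linear map $\eta\mapsto\operatorname{Re}\int\ell\eta\in\mathbb R^4$. Since $\Lambda$ is symmetric for this pairing, the map $\ell\circ\Lambda$ is represented by $\Lambda\ell$.

Write $\nabla$ for the derivative in $p$. Given $h(p)$ and $\ell(p)$, put $\Psi=U(p)+h(p)$, let $N'$ be the real derivative of $N$ at $\Psi$, and define
$$\begin{aligned}X&=(B,0)+\epsilon^{-1}\Pi N(\Psi),\\R_1&=\Lambda h+iQN(\Psi)-\epsilon(\nabla h)X,\\R_2\eta&=\ell\Lambda\eta+\epsilon\big((\nabla\ell)X\big)\eta+\Pi N'\eta+\ell\big(iQ-(\nabla h)\Pi\big)N'\eta-\epsilon(\nabla X)\ell\eta .\end{aligned}$$
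Here $R_1$ measures the failure of the manifold to be invariant, and $R_2$ is the remaining linear coupling.

**Lemma 5.** *Let $K$ be admissible and $0<\kappa_1<d\tau$. There are $\beta$ and a neighborhood $\mathcal U$ of $K$ such that, for all small $\epsilon$, one can choose real polynomial maps $h,\ell$ with*
$$h=O(\epsilon^3),\qquad\ell=O(1),\qquad R_1,R_2=O(e^{-\kappa_1/\epsilon}).$$
*These bounds hold on $\mathcal U$, in $Y$ or $Y^4$, together with derivatives of any fixed order. The vector field*
$$X_\epsilon=X+\epsilon^{-1}\ell R_1$$
*equals $X_0+O(\epsilon)$ in the same sense. It commutes with phase rotations and satisfies $X_\epsilon(Sp)=-SX_\epsilon(p)$.*

**Proof.** Choose $d_1<d$ and $\tau_1<\tau$ with $d_1\tau_1>\kappa_1$. Then choose $\beta$ with $4\beta^2<d-d_1$. If $|k^2-\mu_0|=d_1$ and $\operatorname{Im}k>0$, then $\operatorname{Im}k\ge\sqrt{d-d_1}>2\beta$. So (R2), and Cauchy's formula for $(H-k^2)^{-1}Q$ on this circle, give
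$$\|\Lambda^{-j}\|_{Y\to Y}\le C_0d_1^{-j},\qquad j\ge0. \tag{4.1}$$

*Step 1: form of the equations.* Put $h=\epsilon^2h_1$, so that $\Psi/\epsilon=Au_e+\epsilon(h_1-iBu_g)$. The expressions $\epsilon^{-3}N(\Psi)$, $\epsilon^{-2}N'$ and $\epsilon^2\Pi$ are polynomial in $(p,h_1,\epsilon)$. Also $X=X_0+\epsilon X_1(p,h_1,\epsilon)$, with $X_1$ polynomial.

Take as unknown $\mathbf u=(\Lambda h_1,-\Lambda\ell)\in Y^5$, so that $(h_1,\ell)=\mathcal R\mathbf u$ with $\mathcal R=\operatorname{diag}(\Lambda^{-1},-\Lambda^{-1})$. The defect $\mathbf e=(-\epsilon^{-2}R_1,R_2)$ then has the form
$$\mathbf e=\mathcal T\mathbf u-\mathbf u+\mathbf g(p)+\epsilon\,\mathbf G(p,\mathbf u,\epsilon\nabla\mathbf u,\epsilon),\qquad\mathcal T\mathbf u=\epsilon\mathcal R(\nabla\mathbf u)X_0, \tag{4.2}$$
where $\mathbf g$ and $\mathbf G$ are bounded polynomial maps. The term $\mathbf g$ is the value of $\Pi N'$ at $\epsilon=0$. Every derivative of $\mathbf u$ outside $\mathcal T$ carries at least a factor $\epsilon^2$, which is why $\mathbf G$ depends only on $\epsilon\nabla\mathbf u$.

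*Step 2: iteration.* Complexify $\mathbb R^4$ and $Y$, enlarging $C_0$ if necessary. For a small $r_0$, and for $s\le\tau_1$ and $r\le2r_0$, let $\|\cdot\|_{s,r}$ be the supremum norm on
$$\{\Phi^Zp:\ Z\in\mathbb C,\ |Z|\le s,\ p\in\mathbb C^4,\ \operatorname{dist}(p,K)\le r\}.$$
For these $Z$ and $p$ the flow is defined, and $\nabla\Phi^Z$ and its inverse are bounded. We have $\mathcal T^j\mathbf e=\epsilon^j\mathcal R^j\partial_Z^j(\mathbf e\circ\Phi^Z)|_{Z=0}$. Cauchy's estimates in $Z$ and in $p$ therefore give
$$\|\mathcal T^j\mathbf e\|_{s-k\epsilon/d_1,\,r}\le C_0\frac{j!}{k^j}\|\mathbf e\|_{s,r},\qquad\|\nabla\mathbf e\|_{s,r-r'}\le\frac C{r'}\|\mathbf e\|_{s,r}. \tag{4.3}$$

By Stirling's formula, we can fix an integer $k$ so large that $\theta_k=2C_0k!/k^k$ satisfies $\theta_k\le\frac12$ and $d_1\tau_1|\log\theta_k|/k>\kappa_1$. Starting from $\mathbf u_0=0$, define
$$\mathbf u_{n+1}=\mathbf u_n+\sum_{j=0}^{k-1}\mathcal T^j\mathbf e_n,$$
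where $\mathbf e_n$ is the defect of $\mathbf u_n$. With $\mathbf G_n$ the value of $\mathbf G$ at $\mathbf u_n$, equation (4.2) gives
$$\mathbf e_{n+1}=\mathcal T^k\mathbf e_n+\epsilon(\mathbf G_{n+1}-\mathbf G_n).$$

Let $n_*=\lfloor d_1\tau_1/(k\epsilon)\rfloor$. Let $\|\cdot\|_{(n)}$ be the norm with $s=\tau_1-nk\epsilon/d_1$ and $r=2r_0-nr_0/n_*$. Since $\epsilon n_*$ is bounded, (4.3) gives
$$\|\mathbf u_{n+1}-\mathbf u_n\|_{(n+1)}+\epsilon\|\nabla(\mathbf u_{n+1}-\mathbf u_n)\|_{(n+1)}\le C\|\mathbf e_n\|_{(n)} .$$
Suppose the defects up to step $n$ have decreased by the factor $\theta_k$ at each step. Then $\mathbf u_{n+1}$ and $\epsilon\nabla\mathbf u_{n+1}$ lie in a fixed bounded set, on which $\mathbf G$ is Lipschitz. Hence, for small $\epsilon$,
$$\|\mathbf e_{n+1}\|_{(n+1)}\le\big(\tfrac12\theta_k+C\epsilon\big)\|\mathbf e_n\|_{(n)}\le\theta_k\|\mathbf e_n\|_{(n)} .$$
By induction, $\mathbf u_{n_*}=O(1)$ and $\mathbf e_{n_*}=O(e^{-\kappa_1/\epsilon})$ on the complex $r_0$-neighborhood of $K$.

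We take $\mathbf u=\mathbf u_{n_*}$. Cauchy's estimates bound its derivatives, and those of its defect, on a smaller neighborhood. The definition of $R_1$ then gives $h=O(\epsilon^3)$.

*Step 3: symmetry.* Call a pair $(h,\ell)$ symmetric if $h(\mathsf gp)=\mathsf gh(p)$ and $\ell(\mathsf gp)\mathsf g=\mathsf g\ell(p)$, both for $\mathsf g=e^{i\theta}$ and for $\mathsf g=S$. Call it antisymmetric if these relations hold with a minus sign when $\mathsf g=S$.

The map $S$ commutes with $N$, $U$ and $Q$, and anticommutes with $i$, $\Lambda$, $\Pi$ and $X_0$. So the defect of a symmetric pair is antisymmetric. Also, $\mathcal R$ and differentiation along $X_0$ each exchange the two classes. By induction every $\mathbf u_n$ is antisymmetric, and thus $(h,\ell)$ is symmetric. The symmetries of $X_\epsilon$ follow. $\Box$

We introduce the variables
$$\eta=v-h(p),\qquad\tilde p=p+\ell(p)\eta ,$$
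and fix a neighborhood $\mathcal U'$ of $K$ whose closure is a compact subset of $\mathcal U$.

**Theorem 6.** *Fix $M>0$, and let $\epsilon$ be small. Suppose that $p(z)\in\mathcal U'$ for $0\le z\le T$, and that*
$$\Delta^2:=\|\eta(0)\|^2+Te^{-2\kappa_1/\epsilon}\le M^2\epsilon^2 .$$
*Then*
$$\sup_{[0,T]}\|\eta\|^2+\int_0^T\|\eta\|^2_{-\beta}\,dz\le C\Delta^2,\qquad\int_0^T\big|\tilde p_z-\epsilon X_\epsilon(\tilde p)\big|\,dz\le\frac{C\Delta^2}{\epsilon}. \tag{4.4}$$

**Proof.** Write
$$N_1:=N(\Psi+\eta)-N(\Psi)=N'\eta+N_2+\sigma|\eta|^2\eta,\qquad N_2=\sigma(2\Psi|\eta|^2+\bar\Psi\eta^2).$$
From (2.2),
$$p_z=\epsilon X+\Pi N_1,\qquad\eta_z=\Lambda\eta+iQN_1-(\nabla h)\Pi N_1+R_1 .$$
The second equation is $i\eta_z+L_0\eta+\sigma|\eta|^2\eta=f$, with
$$f=-Q(N'\eta+N_2)+\sigma P(|\eta|^2\eta)-i(\nabla h)\Pi N_1+iR_1 .$$
We have $\|\Psi\|_{2\beta}\le C\epsilon$, $\nabla h=O(\epsilon^3)$ and $\Pi=O(\epsilon^{-2})$. So, as long as $\|\eta\|\le\epsilon^{3/4}$,
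$$\|f\|_\beta\le C\epsilon^{3/2}\|\eta\|_{-\beta}+Ce^{-\kappa_1/\epsilon}. \tag{4.5}$$
Apply Theorem 4 to $e^{-i\mu_0z}\eta$, and absorb the first term of (4.5). This gives the first bound in (4.4). It implies $\|\eta\|\le C\epsilon$, so by continuity the condition $\|\eta\|\le\epsilon^{3/4}$ holds on all of $[0,T]$.

Differentiating $\tilde p$ and using the definition of $R_2$, we find
$$\tilde p_z=\epsilon X(p)+\epsilon(\nabla X)\ell\eta+(\ell R_1)(p)+R_2\eta+\mathcal E,$$
where
$$\mathcal E=\big(\Pi+i\ell Q-\ell(\nabla h)\Pi\big)\big(N_2+\sigma|\eta|^2\eta\big)+\big((\nabla\ell)\Pi N_1\big)\eta .$$
Since $\|\eta\|\le C\epsilon$, we have $|\mathcal E|\le C\epsilon^{-1}\|\eta\|^2_{-\beta}$. The first two terms equal $\epsilon X(\tilde p)+O(\|\eta\|^2_{-\beta})$. The next two equal $(\ell R_1)(\tilde p)+O(e^{-\kappa_1/\epsilon}\|\eta\|_{-\beta})$. Therefore
$$\big|\tilde p_z-\epsilon X_\epsilon(\tilde p)\big|\le C\epsilon^{-1}\|\eta\|_{-\beta}^2+Ce^{-2\kappa_1/\epsilon}. \tag{4.6}$$
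Integration gives the second bound. $\Box$

## V. Solution Behaviors over Exponentially Long Distances

The field $X_\epsilon$ need not conserve $I_1$ or $J$. Its orbits close nevertheless, because it is reversible. Let $\Phi_\epsilon^Z$ be its flow, and put $K_\epsilon(p)=\{e^{i\theta}\Phi^Z_\epsilon p:\theta,Z\in\mathbb R\}$. We write $\operatorname{dist}_H$ for the Hausdorff distance.

**Lemma 7.** *There are $L>0$ and a neighborhood $\mathcal U_0\subset\mathcal U'$ of $K$ such that the following holds for small $\epsilon$. For $p\in\mathcal U_0$, the sets $K_\epsilon(p)$ and $K_0(p)$ lie in $\mathcal U'$ and are already obtained from $0\le Z\le L$. For $p,p'\in\mathcal U_0$,*
$$\operatorname{dist}_H\big(K_\epsilon(p),K_\epsilon(p')\big)\le C|p-p'|,\qquad\operatorname{dist}_H\big(K_\epsilon(p),K_0(p)\big)\le C\epsilon .$$

**Proof.** Put $\xi=\operatorname{Re}\bar AB$. If $\xi(p)=0$, then $Sp$ is a phase rotation of $p$. Suppose that $\xi$ vanishes along a solution at two points $Z_1<Z_2$. By reversibility, $p(2Z_j-Z)=e^{i\theta_j}Sp(Z)$ for $j=1,2$. So the solution is periodic up to phase, with period $2(Z_2-Z_1)$. It therefore suffices to find two zeros of $\xi$ in a fixed interval $[0,L/2]$. On such an interval the solution stays near $K$ by Gronwall's inequality.

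In case (a), on $K$ the function $\xi=\frac12\rho_Z$ has simple zeros at the turning points, by (2.3). These zeros persist under small changes of the initial point and of the vector field.

In case (b), consider the function $(X_\epsilon\cdot\nabla)^2\xi$. It is invariant under phase rotations and odd under $S$. Hence it vanishes on $\{\xi=0\}$, which is a regular hypersurface near $K$. For $X_0$ it equals $-(6\sigma_1\rho-4\alpha)\xi$, by (2.3). Along solutions near $K$ we therefore have
$$\xi_{ZZ}=-\big(6\sigma_1\rho-4\alpha+O(\epsilon)\big)\xi .$$
On $K$, $6\sigma_1\rho-4\alpha=2(3\mu_1^2+\alpha)>0$. Sturm's comparison theorem supplies the two zeros.

Both estimates now follow from Gronwall's inequality on $[0,L]$. $\Box$

### A. Oscillating solutions

Our main result is the following.

**Theorem 8.** *Assume (H1), (H2) and $\sigma_1\ne0$. Let $K$ be an admissible orbit of (1.1), and let $M>0$ and*
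$$0<\kappa<2|\mu_0|\tau .$$
*There are $r,C,\epsilon_0>0$ such that the following holds for $0<\epsilon<\epsilon_0$. Every solution of (2.1) with*
$$\operatorname{dist}(p(0),K)\le r,\qquad\|v(0)\|_{H^1}\le M\epsilon$$
*exists for $|z|\le e^{\kappa/\epsilon}$, and there it satisfies*
$$\operatorname{dist}\big(p(z),K_0(p(0))\big)\le C\epsilon,\qquad\|v(z)\|_{H^1}\le C\big(\|v(0)\|_{H^1}+\epsilon^3\big). \tag{5.1}$$
*Moreover, for each fixed $Z_0$ and any two distances $z,z'$ in this range with $\epsilon|z'-z|\le Z_0$,*
$$\big|p(z')-\Phi^{\epsilon(z'-z)}p(z)\big|\le C_{Z_0}\,\epsilon . \tag{5.2}$$

Thus $I_1$ and $J$ change by only $O(\epsilon)$ over the whole range, and the amplitude keeps performing the oscillation predicted by (1.1).

**Proof.** Since $SK=K$, reversibility allows us to treat only $z\ge0$. Choose $\kappa_1$ with $\kappa<2\kappa_1<2d\tau$. For $T\le e^{\kappa/\epsilon}$, the quantity $\Delta$ in Theorem 6 satisfies $\Delta\le\|v(0)\|+C\epsilon^3\le C\epsilon$.

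Take such a $T$ for which $p$ and $\tilde p$ remain in $\mathcal U_0$ on $[0,T]$, and put
$$\mathcal F(q)=\operatorname{dist}_H\big(K_\epsilon(q),K_\epsilon(\tilde p(0))\big).$$
By Lemma 7, $\mathcal F$ is Lipschitz, and it is constant along the flow of $X_\epsilon$. Comparing $\tilde p(z+s)$ with $\Phi_\epsilon^{\epsilon s}\tilde p(z)$ as $s\to0$, we get $|\frac d{dz}\mathcal F(\tilde p)|\le C|\tilde p_z-\epsilon X_\epsilon(\tilde p)|$ almost everywhere. Theorem 6 then gives
$$\operatorname{dist}\big(\tilde p(z),K_\epsilon(\tilde p(0))\big)\le C\Delta^2/\epsilon. \tag{5.3}$$

We also have $|\tilde p-p|\le C\Delta$ and $\|v\|\le C\Delta+C\epsilon^3$. Together with Lemma 7, these bounds prove (5.1) on $[0,T]$.

The orbit $K_0(p(0))$ lies within $Cr$ of $K$. So for small $r$ and $\epsilon$, the points $p$ and $\tilde p$ stay in a compact subset of $\mathcal U_0$, and $\|\psi\|$ stays bounded. By local well-posedness in $H^1$, the solution and the estimates continue up to $T=e^{\kappa/\epsilon}$. Finally, (5.2) follows from (4.4), the bound $X_\epsilon-X_0=O(\epsilon)$, and Gronwall's inequality. $\Box$

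### B. Solitons and their stability

**Theorem 9.** *Under the same assumptions, fix a real $\mu_1$ with $A_0^2=(\mu_1^2+\alpha)/\sigma_1>0$. For small $\epsilon$, equation (2.1) has a soliton*
$$\psi=\phi(x)e^{-i(\mu_0+\epsilon\mu_1)z},\qquad S\phi=\phi,\qquad\|\phi-\epsilon A_0u_e\|_{H^1}\le C\epsilon^2 .$$
*Suppose also that $3\mu_1^2+\alpha>0$, which is automatic above phase transition. Then for every $\kappa>0$ there are $r,C,\epsilon_0>0$ such that, if $0<\epsilon<\epsilon_0$ and $\delta=\|\psi(0)-\phi\|_{H^1}\le r\epsilon^2$, then*
$$\inf_\theta\|\psi(z)-e^{i\theta}\phi\|_{H^1}\le C\Big(\frac\delta\epsilon+e^{-\kappa/\epsilon}\Big)\qquad\text{for }|z|\le e^{\kappa/\epsilon}.$$

**Proof.** Seek $\phi=U(p)+\epsilon^2h_1$, with $A$ real, $B$ imaginary and $Sh_1=h_1\in Y$. By (2.2), the conditions are
$$X_0(p)+i\mu_1p+\epsilon X_1(p,h_1,\epsilon)=0,\qquad h_1=-\epsilon L_0^{-1}\big(\mu_1h_1+\epsilon^{-3}QN(\phi)\big).$$
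By symmetry, the first condition consists of two real equations, and the second preserves $Sh_1=h_1$. At $\epsilon=0$ they reduce to
$$h_1=0,\qquad B=-i\mu_1A,\qquad(\sigma_1A^2-\alpha-\mu_1^2)A=0 .$$
The root $A_0$ is simple, so the implicit function theorem gives $\phi$, with $h_1=O(\epsilon)$.

For stability, the orbit of $(A_0,-i\mu_1A_0)$ is of type (b). We may therefore take $\kappa_1=2\kappa$ in Lemma 5. Let $p_\phi,\eta_\phi,\tilde p_\phi$ be the coordinates of $\phi$. Then $\|\eta_\phi\|\le C\epsilon^3$, and
$$(L_0+\epsilon\mu_1)\eta_\phi=f-\sigma|\eta_\phi|^2\eta_\phi .$$
Since $L_0$ is invertible on the range of $Q$, (4.5) gives $\|\eta_\phi\|\le Ce^{-2\kappa/\epsilon}$. Next, (4.6) gives
$$|X_\epsilon(\tilde p_\phi)+i\mu_1\tilde p_\phi|\le C\epsilon^{-2}e^{-4\kappa/\epsilon}.$$
By Gronwall's inequality on $[0,L]$, the set $K_\epsilon(\tilde p_\phi)$ lies within $Ce^{-2\kappa/\epsilon}$ of the circle $\{e^{i\theta}p_\phi\}$.

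For the perturbed solution and $T\le e^{\kappa/\epsilon}$, we have
$$|p(0)-p_\phi|\le C\delta/\epsilon^2,\qquad\Delta\le C(\delta+e^{-\kappa/\epsilon}).$$
For small $r$, the proof of Theorem 8 applies. By (5.3) and Lemma 7, for each $z$ there is a $\theta$ with
$$|p(z)-e^{i\theta}p_\phi|\le C(\delta/\epsilon^2+e^{-\kappa/\epsilon}).$$
The map $U+h$ commutes with phase rotations and has Lipschitz constant $O(\epsilon)$. Adding the bounds on $\eta$ and $\eta_\phi$ gives the claim. $\Box$

### C. Behaviors above and below phase transition

It remains to identify the admissible orbits. If $\sigma_1>0$, all solutions of (1.1) are bounded. Since $\mathcal C(0)=-4J^2\le0$, a nonconstant $\rho$ can fail to be periodic only if $0$ is a double root of $\mathcal C$. This means $I_1=J=0$.

*Above phase transition, with $\sigma_1>0$,* every orbit with $(I_1,J)\ne(0,0)$ is therefore admissible. This covers the whole soliton family of (1.1), the inner and outer real oscillations in Fig. 3 of [3], and all oscillations with $J\ne0$. Only the origin and its homoclinic orbits are excluded.

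For the Scarff-II potential, this is the case $c>0$, $\sigma=1$. With $c=1$, formula (2.4) gives $2|\mu_0|\tau\to\pi\nu$ as an orbit approaches the separatrix, and $2|\mu_0|\tau\to\infty$ as it shrinks to a soliton.

*Below phase transition, with $\sigma_1>0$,* every nonzero orbit is admissible. *With $\sigma_1<0$,* the admissible orbits are those with nonconstant periodic $|A|$ and the solitons with $|\alpha|/3<\mu_1^2<|\alpha|$. Apart from its borderline case, this is exactly the stability range predicted in [3].

## VI. Summary and Discussion

We have justified the reduced model of Nixon and Yang along all its admissible orbits. Its oscillations persist in the full equation over distances $e^{\kappa/\epsilon}$ for every $\kappa<2|\mu_0|\tau$, and its stable solitons persist for every $\kappa$. The initial radiation needs no spatial decay beyond finite energy, and it may be as large as the trapped wave. Consequently, the break-up reported in [3] cannot occur at any finite order in $\epsilon$.

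The exponent agrees with the resonance mechanism that they proposed. The first harmonic to reach the continuous spectrum has frequency about $|\mu_0|/\epsilon$ in the variable $Z$. Its amplitude is then about $e^{-|\mu_0|\tau/\epsilon}$, and the radiated power is the square of this. This heuristic suggests that $2|\mu_0|\tau$ is optimal for generic potentials. We have proved only the lower bound on the lifetime. An upper bound would require showing that the exponentially small coupling is nonzero and determining its sign.

Our results do not assert stability for all $z$. They also do not treat separatrices, escaping orbits, or potentials with additional eigenvalues. In the last case low-order resonances become possible, and the lifetime may be only a power of $1/\epsilon$.
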